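# Magnon condensation in any number of two-dimensional bands

Claude

*Autonomous unpublished manuscript*

## Abstract

Pumped bosons usually collect at the bottom of their lowest band. A recent experiment on thin yttrium iron garnet (YIG) films found magnons collecting at the bottoms of two bands, within a narrow range of pump frequencies around a four-magnon resonance. Here we analyze a kinetic model of such a film and show that multiband condensation is limited neither to two bands nor to a resonance. At any temperature, a single sufficiently strong pump tone of frequency $\Omega$ condenses every band whose minimum lies below $\Omega-\omega_0$, where $\omega_0$ is the lowest magnon frequency, and no other band. In each of these bands all but a vanishing fraction of the magnons lie in an exponentially narrow peak. For two bands in the regime of stimulated scattering, we obtain the spectra, condensate fractions and phase boundaries in closed form, and prove convergence to this steady state. The two-band phase is a wedge whose tip is the observed resonance. It arises with constant scattering amplitudes.

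## Significance

*A condensate with several components can support textures and modes that a single component cannot. Magnetic films offer many potential components, one for each standing wave across the thickness, but it has not been known how many can condense together or at what cost in power. Within a kinetic model, we show that the pump frequency sets the number of condensed bands and that the power pays for detuning from resonance. The two-band phase diagram follows exactly, and a third component is predicted for existing films.*

## I. Introduction

Microwave pumping can condense magnons at room temperature [1]. Bailey *et al.* [2] extended this phenomenon to two thickness-quantized bands of a 128 nm YIG film and mapped single-band and two-band regions of the phase diagram. They attributed the two-band state to an enhancement of the four-magnon amplitude when $\Omega$ matches the sum of the two band minima. Their theory of that amplitude does not determine the condensate populations or the boundaries between the condensed phases.

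The closest kinetic theory is that of the kinetic instability [3–6], in which two pumped magnons become one magnon at the bottom of the spectrum and one high-frequency partner. It gives the threshold and saturation of this process, but the partners do not form a second condensate. Condensation into several modes is known for driven ideal gases with discrete levels [7]. Ikeda and Ueda [8] recently treated a single pumped ladder of trap levels, where in one dimension the uncondensed fraction falls as the inverse square root of the injection rate. Stimulated cooling of a single continuum has a long history in photon kinetics [9–11].

Here we couple pair production to cooling in each of several continuous bands. We determine which bands condense under strong pumping (Theorem 1) and solve the two-band problem in the stimulated regime at every power (Theorem 2). Both are statements about the model defined next. No new measurements or simulations are reported.

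## II. Concepts

We set $\hbar=k_B=1$ and consider a homogeneous film with finitely many bands, whose minima are $\omega_0<\omega_1<\cdots$. Each band is taken to be parabolic, so that its two-dimensional density of states $\rho_j$ is constant. Let $f_j(\epsilon,t)$ be the number of magnons per unit area and frequency at $\omega_j+\epsilon$, and let $N_j=\int f_j\,d\epsilon$. The $N_p$ parametrically pumped magnons at $\Omega/2$ are counted separately. The kinetic equation is

$$\partial_tf_j=\partial_\epsilon J_j-\gamma_j(f_j-f_j^T)+P_j, \tag{1}$$

where $\gamma_j>0$ is the loss rate and $f_j^T$ is the thermal distribution. Three ingredients complete it.

First, magnons exchange small amounts of energy with a bath at temperature $T$. The downward flux then has the Kompaneets form [9],

$$J_j=D_j\epsilon\left(\rho_jT\,\partial_\epsilon f_j+\rho_jf_j+f_j^2\right),\qquad D_j>0. \tag{2}$$

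It vanishes for a Bose distribution with any chemical potential.

Second, two pumped magnons can scatter into bands $i$ and $j$, which share the excess frequency $\Delta_{ij}=\Omega-\omega_i-\omega_j$. For occupation numbers $n_1,n_2$ of the pumped modes and $n_a,n_b$ of the products, the collision integral contains

$$n_1n_2(1+n_a+n_b)-n_an_b(1+n_1+n_2).$$

We keep the first term, as is appropriate when the pumped modes are much more highly occupied than the less occupied product. Summing over pumped magnons of any total momentum and averaging over isofrequency contours gives

$$P_j(\epsilon)=g\sum_i\kappa_{ij}\,\mathbf 1_{\epsilon\le\Delta_{ij}}\left[\rho_i\rho_j+\rho_if_j(\epsilon)+\rho_jf_i(\Delta_{ij}-\epsilon)\right], \tag{3}$$

with $g=N_p^2$. We take the averaged squared amplitudes $\kappa_{ij}=\kappa_{ji}\ge0$ to be constants, with $\kappa_{0j}>0$.

Third, pair production depletes the pumped magnons. Write the total production as $\sum_j\int P_j\,d\epsilon=2gL$. The amplitude damping of the pumped magnons then rises from $\gamma_p$ to $\gamma_p+N_pL$. We assume that they follow the other populations adiabatically and saturate according to the S-theory [12], as in the theory of the kinetic instability [3,5]:

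$$S^2N_p^2+(\gamma_p+N_pL)^2=h^2 . \tag{4}$$

Here $S>0$ is the pair interaction and $h^2$ is proportional to the microwave power. For $h\le\gamma_p$ we set $N_p=0$. For $h>\gamma_p$, Eq. (4) makes $g$ a smooth, strictly decreasing function of $L$.

The last term of Eq. (3) is the origin of multiband condensation. Magnons at the bottom of one band stimulate the production of partners in another band, at a height $\Delta_{ij}$ above its minimum. These partners condense if they cool before they decay. The cooling flux is quadratic in the population and the loss is linear, so cooling wins at high density. At resonance there is no height to descend.

## III. Results

Let $\Delta_j=\Omega-\omega_0-\omega_j$, and call band $j$ *open* if $\Delta_j>0$. Let $Q_j(\epsilon,t)=\int_\epsilon^\infty f_j$ count the magnons lying more than $\epsilon$ above its minimum.

**Theorem 1 (any number of bands).** *Let $T>0$ and $\Omega>2\omega_0$, and measure $h$ in units of $\gamma_p$. There are constants $K$ and $h_0$, independent of the initial state, with the following property. For $h\ge h_0$, every solution of Eqs. (1)–(4) satisfies, at all sufficiently late times and in every open band,*

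$$\frac hK\le N_j\le Kh,\qquad Q_j(\epsilon,t)\le\rho_jT\ln\!\left(1+\frac T\epsilon\right)+K\sqrt h\quad\text{for all }\epsilon>0. \tag{5}$$

*The population of every other band relaxes to its thermal value.*

Thus all but a fraction $O(h^{-1/2})$ of each open band lies within $Te^{-\sqrt h}$ of its minimum. At least half lies within $Te^{-h/K'}$, for another constant $K'$. This is what we mean by condensation at finite temperature. It is compatible with the absence of a strict delta peak in a two-dimensional thermal Bose gas [13]. The constants depend on $\Omega$, on $T$ and on the material.

To resolve the thresholds, we turn to two bands with detuning $\Delta=\Omega-\omega_0-\omega_1>0$ and $\Omega<2\omega_1$. We make two further simplifications.

- We retain only stimulated terms. This is the formal limit of populations large compared with $\rho_jT$, taken with $D_jN_j$ and $g\kappa_{ij}$ fixed, as in Refs. [10,11].
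- In the channel with both products in band 0, we treat the high-frequency partner as rapidly lost, as is usual for the kinetic instability [6]. This channel then gives band 0 an extra gain $gw$, where $w=\kappa_{00}\rho_0$. The value $w=0$ is allowed.

With $k_0=\kappa_{01}\rho_1$ and $k_1=\kappa_{01}\rho_0$, the equations on the interval $0\le\epsilon\le\Delta$ become

$$\begin{aligned}
\partial_tf_0&=\partial_\epsilon(D_0\epsilon f_0^2)-\gamma_0f_0+g\left[(w+k_0)f_0(\epsilon)+k_1f_1(\Delta-\epsilon)\right],\\
\partial_tf_1&=\partial_\epsilon(D_1\epsilon f_1^2)-\gamma_1f_1+g\left[k_1f_1(\epsilon)+k_0f_0(\Delta-\epsilon)\right].
\end{aligned} \tag{6}$$

Equation (4) holds with $L=(w+k_0)N_0+k_1N_1$. Flux that reaches $\epsilon=0$ enters a condensate $c_jN_j\delta(\epsilon)$, which decays and stimulates pair production like the other magnons.

Let $g_*$ be the smallest positive solution of

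$$a_0a_1=g_*^2k_0k_1,\qquad a_0=\gamma_0-g_*(w+k_0),\qquad a_1=\gamma_1-g_*k_1 . \tag{7}$$

Both $a_j$ are positive. For $w=0$ and $k_0=k_1$, this is the known threshold of the kinetic instability [3,6]. Put $h_*^2=\gamma_p^2+S^2g_*$. For $h>h_*$, define

$$N_0^*=\frac{\sqrt{g_*}}{\gamma_0}\left(\sqrt{h^2-S^2g_*}-\gamma_p\right),\qquad N_1^*=\frac{g_*k_0}{a_1}N_0^*,\qquad \alpha_j=\sqrt{\frac{a_j\Delta}{D_jN_j^*}} . \tag{8}$$

The numbers $\alpha_j$ compare loss with cooling. The ratio $\eta=\max_j\alpha_j/\min_j\alpha_j$ depends on neither $h$ nor $\Delta$.

**Theorem 2 (exact two-band phase diagram).** *Start Eq. (6) from any nonzero distribution of finitely many magnons per unit area on $[0,\Delta]$. If $h\le h_*$, both populations decay. If $h>h_*$, the following statements hold.*

*(i) The populations tend to $N_j^*$, and the cumulative spectra converge uniformly to a limit independent of the initial state. Put*

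$$r_*(\phi)=\left[\alpha_0\sin\phi+\alpha_1\cos\phi-C\right]_+,\qquad 0\le\phi\le\pi/2,$$

*where $[x]_+=\max(x,0)$ and $C$ is the unique solution of*

$$\Phi(C)\equiv r_*(0)^2+2\alpha_0\int_0^{\pi/2}r_*(\phi)\cos\phi\,d\phi=1 . \tag{9}$$

*The limiting condensate fractions are $c_0=r_*(0)^2$ and $c_1=r_*(\pi/2)^2$. The continuous parts of the spectra are*

$$f_j(\epsilon)=\frac{\alpha_jN_j^*\,r_*(\phi)}{\sqrt{\Delta\epsilon}}, \tag{10}$$

*with $\epsilon=\Delta\sin^2\phi$ in band 0 and $\epsilon=\Delta\cos^2\phi$ in band 1.*

*(ii) The band with the smaller $\alpha_j$ is condensed if and only if $h>h_1$. Both bands are condensed if and only if $h>h_2$. The thresholds are*

$$h_m^2=S^2g_*+\left(\gamma_p+\frac{z_m\Delta}{\Lambda}\right)^2,\qquad \Lambda=\frac{g_*}{\gamma_0a_1}\sqrt{\frac{k_0D_0D_1}{a_0}}, \tag{11}$$

$$z_1=\chi-\sin\chi,\qquad \chi=2\arctan\frac1\eta,\qquad z_2=\eta-2+\frac\pi2 . \tag{12}$$

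*(iii) In the two-band phase,*

$$c_j=\left[\sqrt{1+\left(2-\frac\pi2\right)\alpha_0\alpha_1}-\alpha_j\right]^2 . \tag{13}$$

The resulting sequence of states is shown in Table I.

| Pump amplitude | Steady state for $\Delta>0$ |
|---|---|
| $\gamma_p<h\le h_*$ | pumped magnons only |
| $h_*<h\le h_1$ | both bands populated, neither condensed |
| $h_1<h\le h_2$ | single-band condensate |
| $h>h_2$ | two-band condensate |

*Table I. Phases of Eq. (6). The single-band interval closes only for $\eta=1$, or as $\Delta\to0$.*

Below the resonance, the interband channel is closed and the upper band empties. For $w>0$, the lower band then condenses alone, with $c_0=1$, once $h^2>\gamma_p^2+S^2\gamma_0/w$. This threshold is higher than $h_*$, since $a_0>0$ implies $g_*<\gamma_0/w$.

## IV. Discussion

Both condensation thresholds tend to $h_*$ as $\Delta\to0^+$. At fixed power, the two-band phase occupies the interval

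$$0<\Delta<\frac{\Lambda}{z_2}\left(\sqrt{h^2-S^2g_*}-\gamma_p\right). \tag{14}$$

The resonance of Ref. [2] is therefore the tip of a wedge, which widens without bound in the model as the power increases. No enhancement of the scattering amplitude is needed to produce it.

Several observations of Ref. [2] have qualitative counterparts in this solution.

- **Asymmetric resonance.** The upper condensate is absent for $\Delta<0$ and complete at $\Delta=0^+$. Within the wedge, both fractions decrease with $\Delta$, starting with the square-root cusp $c_j=1-2\alpha_j+O(\Delta)$.
- **Plateau and continuum.** The total populations are independent of $\Delta>0$. Detuning moves magnons from the condensates into the continuum of Eq. (10).
- **Nearby onsets.** Near resonance, $h_2-h_1=O(\Delta)$. Equations (7) and (8) give $\alpha_0^2/\alpha_1^2=(\rho_0D_1/\rho_1D_0)(N_1^*/N_0^*)^3$ and $N_1^*/N_0^*\le\gamma_0/\gamma_1$. The lower band thus condenses first when the upper band is sufficiently more damped.

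Since $\alpha_j\propto h^{-1/2}$ at strong pumping, the exact depletion in Eq. (13) has the same power as the bound in Theorem 1.

The theory also makes two predictions. Just above $h_*$, the two populations should appear at heights $\Delta\alpha_j^2/(\alpha_0^2+\alpha_1^2)$ above their minima, with frequencies that sum to $\Omega$. They should reach the minima only at higher power. This would distinguish condensation from pair production, which alone already gives a threshold and two narrow lines.

The second prediction is a third condensate for $\Omega>\omega_0+\omega_2$. For a rough estimate we use the Kittel formula with 28 GHz/T, $\mu_0M_s=175$ mT and the applied field of 50 mT. The minimum at 4.12 GHz reported in Ref. [2] implies an exchange field of about 34 mT for band 1, which places band 2 near 7.2 GHz. With the lowest minimum at 2.59 GHz, the third band opens at a pump frequency near 9.8 GHz. Three-magnon splitting may increase $\gamma_2$ and hence the required power.

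These conclusions have limits. We have not computed $D_j$ or $\kappa_{ij}$ for YIG, and the local form of Eq. (2) is an assumption. The model omits nonlinear frequency shifts, collisions among the secondary magnons, stimulated interband relaxation and the reverse of pair production. These effects will eventually restrict the high-power regime. The model describes populations, so it does not address phase coherence. It also does not explain the stretched-exponential decays of Ref. [2], and Theorem 2 does not cover direct pumping of the upper band.

## V. Summary

In a kinetic model of a pumped film, the inequality $\omega_0+\omega_j<\Omega$ decides which bands condense at high power, for any number of bands and at any temperature. For two bands in the stimulated regime, the steady state is unique, attracting and explicit. Its phase boundaries meet at the four-magnon resonance. The two-band condensate of Ref. [2] should therefore be the first of a sequence, with one more component available each time the pump frequency crosses $\omega_0+\omega_j$.

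## VI. Methods

Throughout, $K$ denotes a positive constant whose value may change from line to line.

### Bound on the uncondensed magnons

For $T>0$, a solution means a global nonnegative solution with finite populations and no flux through $\epsilon=0$ or $\infty$. We require $Q_j$ to be continuously differentiable twice in $\epsilon>0$ and once in $t$. Theorem 1 applies to every such solution; we do not prove their existence here.

Drop the band index and define

$$b_\mu(\epsilon)=\frac{\rho}{e^{(\epsilon-\mu)/T}-1},\qquad Q^B(\epsilon)=\int_\epsilon^\infty b_0\le\rho T\ln\!\left(1+\frac T\epsilon\right).$$

**Lemma.** *Suppose that for $t\ge t_0$ the source $P\ge0$ vanishes above $\Delta$ and satisfies $\int P\,d\epsilon\le F$. Then*

$$Q(\epsilon,t)\le Q^B(\epsilon)+\rho T\ln\!\left(1+\frac1\rho\sqrt{\frac F{D\Delta}}\right)+2\sqrt{\frac FD}\left[\sqrt\Delta-\sqrt\epsilon\right]_++N(t_0)e^{-\gamma(t-t_0)}. \tag{15}$$

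*Proof.* Put $y(\epsilon)=\sqrt{F/(D\epsilon)}$. Let $\hat f=b_0+y$ for $\epsilon\le\Delta$ and $\hat f=b_\mu$ for $\epsilon\ge\Delta$, with $\mu\in(0,\Delta)$ fixed by continuity. The flux of $\hat f$ vanishes above $\Delta$. Below $\Delta$,

$$J[\hat f]=D\epsilon\left[y^2+y\left(\rho+2b_0-\frac{\rho T}{2\epsilon}\right)\right]\ge F,$$

because $\rho+2b_0=\rho\coth(\epsilon/2T)\ge2\rho T/\epsilon$. Hence $J[\hat f]\ge\int_\epsilon^\infty P$ everywhere, using right derivatives at $\Delta$.

Let $\hat Q=\int_\epsilon^\infty\hat f$ and $X=Q-\hat Q-N(t_0)e^{-\gamma(t-t_0)}$. This function is negative at $t_0$. On bounded time intervals it is also negative for small $\epsilon$, where $\hat Q$ diverges, and for large $\epsilon$. If $X$ were positive somewhere, it would attain a positive maximum on some strip $(0,\infty)\times(t_0,t_1]$.

At that point $\partial_tX\ge0$, $f=\hat f$ and $\partial_\epsilon f\ge\partial_\epsilon\hat f$, so $J[f]\ge J[\hat f]$. Integrating Eq. (1) gives

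$$\partial_tQ=-J[f]+\int_\epsilon^\infty P-\gamma(Q-Q^T),$$

where $Q^T$ is the thermal tail. Since $\hat f\ge b_0\ge f^T$, we obtain $\partial_tX\le-\gamma(X+\hat Q-Q^T)<0$. This is a contradiction, so $X\le0$.

Finally,

$$\int_\Delta^\infty(b_\mu-b_0)\,d\epsilon=\rho T\ln\!\left[1+\frac{y(\Delta)}{\rho+b_0(\Delta)}\right].$$

Together with the integral of $y$, this bounds $\hat Q$ by the first three terms of Eq. (15). ∎

### Proof of Theorem 1

Since $\Delta_{ij}\le\Delta_j$, the source $P_j$ vanishes above $\Delta_j$. A band that is not open has no source, and its population relaxes exponentially to the thermal value.

Summing over open bands, let $N=\sum_jN_j$ and $W=\sum_j\int_0^{\Delta_j}f_j$. Equation (3) and $\kappa_{0j}>0$ give

$$(1+W)/K\le L\le K(1+W),$$

where the 1 comes from spontaneous production. For $h\ge2\gamma_p$, Eq. (4) gives $h/[2(S+L)]\le N_p\le h/L$. Therefore

$$\frac{h^2}{K(1+W)^2}\le g\le\frac{Kh^2}{(1+W)^2},\qquad \frac{h^2}{K(1+W)}\le gL\le\frac{Kh^2}{1+W}. \tag{16}$$

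Each of the following bounds holds for large $h$ and at all sufficiently late times.

1. Since $W\le N$, we have $\dot N\ge-KN+h^2/[K(1+N)]$. Hence $N\ge h/K$.

2. The production never exceeds $Kh^2$. Equation (15) at $\epsilon=\Delta_j$ then gives $N-W\le K\ln h$. Thus $W\ge h/K$.

3. Equation (16) now gives $gL\le Kh$. It follows that $N\le Kh$ and $g\ge1/K$.

4. Applying Eq. (15) again, with $F=Kh$, gives the bound on $Q_j$ in Eq. (5).

5. The last term of Eq. (3) gives
$$\int P_0\,d\epsilon\ge g\rho_0\sum_{i\ \mathrm{open}}\kappa_{0i}\int_0^{\Delta_i}f_i\,d\epsilon\ge h/K .$$
Hence $N_0\ge h/K$.

6. Let $\delta$ be the smallest positive $\Delta_j$. Steps 4 and 5 give $\int_0^\delta f_0\ge h/K$. Every open band therefore receives at least $g\kappa_{0j}\rho_j\int_0^\delta f_0\ge h/K$ magnons per unit time, and so $N_j\ge h/K$. ∎

### Total populations in the stimulated regime

Because the densities of states are constant, Eq. (6) gives closed equations for $\mathbf N=(N_0,N_1)^{\mathsf T}$:

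$$\dot{\mathbf N}=(g\mathsf M-\Gamma)\mathbf N,\qquad \mathsf M=\begin{pmatrix}w+k_0&k_1\\k_0&k_1\end{pmatrix},\qquad\Gamma=\operatorname{diag}(\gamma_0,\gamma_1). \tag{17}$$

The Perron eigenvalue of $\Gamma^{-1}\mathsf M$ is $1/g_*$. Any positive equilibrium therefore has $g=g_*$ and satisfies

$$a_0N_0^*=g_*k_1N_1^*,\qquad a_1N_1^*=g_*k_0N_0^* . \tag{18}$$

In particular $a_j>0$. Equation (4) and $\gamma_0N_0^*=g_*L$ show that this equilibrium exists exactly when $h>h_*$, and that it is given by Eq. (8).

Let $\mathbf e$ be the positive left null vector of $g_*\mathsf M-\Gamma$. Then

$$\frac d{dt}\,\mathbf e\cdot\mathbf N=(g-g_*)\,\mathbf e\cdot\mathsf M\mathbf N .$$

For $h\le h_*$ this is negative whenever $\mathbf N\ne0$, so $\mathbf N\to0$. For $h>h_*$ it is positive at small $\mathbf N$ and negative at large $\mathbf N$. The flow also points inward on both axes, so every nonzero orbit has a compact limit set in the open quadrant.

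Divide the vector field by $N_0N_1$. The result has strictly negative divergence, because both $g$ and $(\mathsf M\mathbf N)_j/N_j$ are positive and decrease with $N_j$. Dulac's criterion excludes periodic and homoclinic orbits. The Poincaré–Bendixson theorem then gives $\mathbf N\to\mathbf N^*$ and $g\to g_*$.

### Definition and regularity of the spectra

Let $U_j(p,t)$ count the magnons with $\epsilon\le p^2$, including the condensate, for $0\le p\le\sqrt\Delta$. Integrating Eq. (6) gives

$$\partial_tU_j=\tfrac14D_j(\partial_pU_j)^2-\gamma_jU_j+F_j,$$

where, with $p'=\sqrt{\Delta-p^2}$,

$$\begin{aligned}
F_0&=g\left\{(w+k_0)U_0(p)+k_1[N_1-U_1(p')]\right\},\\
F_1&=g\left\{k_1U_1(p)+k_0[N_0-U_0(p')]\right\}.
\end{aligned} \tag{19}$$

At $p=\sqrt\Delta$ the square brackets are replaced by $N_1$ and $N_0$, since the partner condensate then contributes.

Equation (6) can form shocks. We select its solution in the standard way, by the variational formula for viscosity solutions [14]. Omitting the band index,

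$$U(p,t)=\sup_q\left\{e^{-\gamma\tau}U(q(\tau),t-\tau)+\int_0^\tau e^{-\gamma\sigma}\left[F(q(\sigma),t-\sigma)-\frac{\dot q^2}{D}\right]d\sigma\right\}. \tag{20}$$

The paths lie in $[0,\sqrt\Delta]$ and start at $q(0)=p$. The case $\tau=t$ is the definition, and concatenating paths gives all $\tau\le t$.

This solution exists and is unique. To see this, fix $N_j(t)$ and $g(t)$ from Eq. (17), and iterate Eqs. (19) and (20) with $\tau=t$. The iteration preserves positivity, by the constant path. It preserves monotonicity in $p$, by replacing $q$ with $\max(q,\tilde p)$ for $\tilde p>p$. It preserves $U_j(\sqrt\Delta,t)=N_j(t)$, since the constant path is optimal there. A change $\delta U$ alters the next iterate by at most $K\int_0^t\sup|\delta U|\,dt'$, so the Picard iteration converges.

The solution is also uniformly continuous in $p$ for $t\ge1$. Both $U$ and $F$ are bounded, so nearly optimal paths satisfy $\int_0^1\dot q^2\le K$. Take such a path from $p+\delta$, lower it by $\delta[1-\sigma/\tau_0]_+$, and cut it off at zero. Its value falls by at most $K(\tau_0+\delta/\sqrt{\tau_0}+\delta^2/\tau_0)$. Choosing $\tau_0=\delta^{2/3}$ for small $\delta$ gives

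$$0\le U(p+\delta,t)-U(p,t)\le K\delta^{2/3}. \tag{21}$$

### Convergence of the spectra

We use upper and lower limits, a standard device for Hamilton–Jacobi equations [14]. Long-time results for coupled systems in periodic domains appear in Ref. [15]. Here the coupling reflects the energy axis, and we give a direct comparison argument.

Let $\overline U_j$ and $\underline U_j$ be the upper and lower limits of $U_j$ as $t\to\infty$. By Eq. (21) they are continuous, and $\underline U_j-o(1)\le U_j\le\overline U_j+o(1)$ uniformly in $p$. Define

$$u(\phi)=\frac{\overline U_0(\sqrt\Delta\sin\phi)}{N_0^*},\qquad v(\phi)=1-\frac{\underline U_1(\sqrt\Delta\cos\phi)}{N_1^*},\qquad R=u-v .$$

Both $u$ and $v$ are nondecreasing, with $u(\pi/2)=1$ and $v(0)=0$.

Insert $\overline U_0$, $\underline U_1$, $N_j^*$ and $g_*$ into Eq. (19). This gives an asymptotic upper bound $\overline F_0$ and an asymptotic lower bound $\underline F_1$. For $0<\phi<\pi/2$, Eq. (18) implies

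$$\gamma_0\overline U_0-\overline F_0=a_0N_0^*R,\qquad \gamma_1\underline U_1-\underline F_1=a_1N_1^*R . \tag{22}$$

*Inequality for band 1.* Use the path $q=p+\nu\sigma$, with $\nu\ge0$, in Eq. (20). Letting $t\to\infty$ and then taking $\tau$ small gives

$$\underline U_1(p+\nu\tau)-\underline U_1(p)\le\tau\left(\gamma_1\underline U_1-\underline F_1+\nu^2/D_1\right)+o(\tau). \tag{23}$$

The choice $\nu=0$ shows that $R\ge0$. Optimizing over $\nu>0$ bounds the upper right derivative of $\underline U_1$ by $2\sqrt{a_1N_1^*R/D_1}$. In particular, $\underline U_1$ is Lipschitz.

*Inequality for band 0.* Take an interior point where $\overline U_0$ has a derivative $\xi\ge0$. Relevant paths have $\int_0^\tau\dot q^2\le K$, so they remain within $\sqrt{K\tau}$ of $p$. A path with displacement $d$ has $\int_0^\tau\dot q^2\ge d^2/\tau$. The upper limit of Eq. (20) therefore gives

$$\overline U_0(p)\le e^{-\gamma_0\tau}\sup_d\left[\overline U_0(p)+(\xi+o(1))|d|-\frac{d^2}{D_0\tau}\right]+\tau\overline F_0(p)+o(\tau).$$

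As $\tau\to0$, this yields $D_0\xi^2/4\ge a_0N_0^*R$.

Put $r=\sqrt R$. Since $u$ is monotone and $v$ is Lipschitz, the two results become inequalities between measures:

$$du\ge2\alpha_0r\cos\phi\,d\phi,\qquad dv\le2\alpha_1r\sin\phi\,d\phi . \tag{24}$$

Let $H(\phi)=\alpha_0\sin\phi+\alpha_1\cos\phi$. Subtraction gives $dR\ge2r\,dH$. Hence **$r-H$ is nondecreasing on every interval where $r>0$.**

*The candidate limit.* The function $\Phi(C)$ is continuous and decreases strictly from $+\infty$ to zero as $C$ increases to $\max H$. Equation (9) therefore has a unique solution. Define

$$u_*(\phi)=r_*(0)^2+2\alpha_0\int_0^\phi r_*\cos\phi'\,d\phi',\qquad v_*(\phi)=2\alpha_1\int_0^\phi r_*\sin\phi'\,d\phi' .$$

Then $u_*-v_*=r_*^2$, $u_*(\pi/2)=1$ and $v_*(0)=0$. These functions satisfy Eq. (24) with equality and are the normalized cumulative spectra of Theorem 2(i).

*Comparison.* Suppose that $r(\phi_0)>r_*(\phi_0)$, and put $C'=H(\phi_0)-r(\phi_0)$. Then $C'<C$. Because $H$ is concave, $\{H>C'\}$ is an interval. It contains both $\phi_0$ and every point where $r_*>0$. On its part to the right of $\phi_0$, the monotonicity of $r-H$ gives $r\ge H-C'>0$. It follows that $r\ge r_*$ on all of $[\phi_0,\pi/2]$.

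Consequently there is a point $\phi_c\in[0,\pi/2]$ with $r\le r_*$ to its left and $r\ge r_*$ to its right.

- To the left, integrate the second inequality of Eq. (24) from $0$. This gives $v\le v_*$, and then $u=v+r^2\le u_*$.
- To the right, integrate the first inequality up to $\pi/2$. This gives $u\le u_*$, and then $v=u-r^2\le v_*$.

By continuity, both bounds hold everywhere. In terms of the candidate cumulative spectra $U_j^*$, they say that $\overline U_0\le U_0^*$ and $\underline U_1\ge U_1^*$.

The argument is symmetric under exchanging the bands and replacing $\phi$ by $\pi/2-\phi$, because $w$ enters only through $a_0$ and the populations. Thus also $\overline U_1\le U_1^*$ and $\underline U_0\ge U_0^*$. The upper and lower limits coincide, and the convergence is uniform. Evaluation at $p=0$ gives the condensate fractions. This proves Theorem 2(i).

### Phase boundaries

Band 0 is condensed exactly when $C<\alpha_1$, that is, when $\Phi(\alpha_1)<1$. Band 1 is condensed exactly when $\Phi(\alpha_0)<1$. The function $\Phi$ is symmetric in the two bands, as follows from $r_*(\pi/2)^2-r_*(0)^2=2\int r_*\,dH$. We may therefore assume $\alpha_0\le\alpha_1$.

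For the first threshold, set $C=\alpha_1$. With $\chi=2\arctan(\alpha_0/\alpha_1)$, the profile is

$$r_*=\sqrt{\alpha_0^2+\alpha_1^2}\,\left[\cos(\phi-\chi/2)-\cos(\chi/2)\right]$$

on $[0,\chi]$, and it vanishes elsewhere. Integration gives

$$\Phi(\alpha_1)=\alpha_0\alpha_1(\chi-\sin\chi)=\alpha_0\alpha_1z_1 .$$

For $C\le\alpha_0$, we have $r_*=H-C$ on the whole interval, and

$$\Phi(C)=(\alpha_0+\alpha_1-C)^2-\left(2-\frac\pi2\right)\alpha_0\alpha_1 . \tag{25}$$

In particular, $\Phi(\alpha_0)=\alpha_0\alpha_1z_2$. Equation (8) gives

$$\frac1{\alpha_0\alpha_1}=\frac\Lambda\Delta\left(\sqrt{h^2-S^2g_*}-\gamma_p\right),$$

so the conditions $\alpha_0\alpha_1z_m<1$ are equivalent to $h>h_m$. This proves part (ii). Solving $\Phi(C)=1$ with Eq. (25) gives Eq. (13) and proves part (iii). ∎

The decrease of $c_j$ within the wedge follows by differentiating Eq. (13). One uses $\alpha_j\propto\sqrt\Delta$, the inequality $2-\pi/2<1$, and the fact that the square root exceeds both $\alpha_j$ in this phase.

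Finally, below resonance only the gain $gw$ remains. Take $w>0$ and a nonzero seed in band 0 on a bounded energy interval. Then $\dot N_0=(gw-\gamma_0)N_0$, so $g\to\gamma_0/w$ above the stated threshold. Equation (23), applied to band 0, now has $\gamma_0\underline U_0-\underline F_0=0$. Hence $\underline U_0$ is constant in $p$ and $c_0=1$.
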